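\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\alt}{alt}

\title{From cyclic arrangements to the $g$-matrix: a counterexample and a bound for halving hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

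\begin{document}

\begin{abstract}
We disprove the conjecture of Streltsova--Wagner \cite{SW1} that the small $g$-matrix of a vector configuration is nonnegative. The conjecture would have extended the Generalized Lower Bound Theorem from polytopes to levels in arrangements, and it would have implied the upper bound conjecture of Eckhoff, Linhart and Welzl. It fails for a $20$-dimensional polytope with $24$ vertices, and for $n$ vectors it can fail by an amount of order $n^2$. We then prove the upper bound conjecture for vertices at its last level in ranks four and five. In particular, we determine the least number of halving hyperplanes of an even number of points in $\R^4$. We describe cyclic arrangements by polynomials and sign variation, as in \cite{LLM}.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalities}

Let $V$ be a configuration of $n>r$ vectors in general position in $\R^r$. It defines an arrangement of $n$ hemispheres in $S^{r-1}$, and the \emph{level} of a face of this arrangement is the number of vectors that are negative on it. The faces of level zero, if there are any, form a simple polytope. This paper concerns two conjectures that would carry the face theory of polytopes over to the higher levels.

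The first extends McMullen's Upper Bound Theorem. It is due, in slightly different forms, to Eckhoff \cite{Eckhoff}, Linhart \cite{Linhart} and Welzl \cite{Welzl}. We use the spherical form stated in \cite{SW1}.

\begin{conjecture}\label{conj:ELW}
For $0\le k\le \lfloor (n-r-1)/2\rfloor$, the cyclic arrangement maximizes the number of faces of each dimension that have level at most $k$.
\end{conjecture}

For vertices this is known when $r\le 3$ \cite{Peck,AG}, and when $r=4$ and $V$ lies in an open half-space \cite{Welzl}. Wagner \cite{Wagner} proved it for vertices up to a factor of four, and Streltsova--Wagner \cite{SW1} proved the case $n=r+3$.

The tool introduced in \cite{SW1,SW2} is an integer matrix $(g_{j,k}(V))$, the \emph{$g$-matrix}, which determines the number of faces of every dimension and level. For the vertices of a simplicial polytope, its column $k=0$ records the usual $g$-vector. The second conjecture is stated at the end of \cite[Section 1.3]{SW1}.

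\begin{conjecture}[Streltsova--Wagner]\label{conj:SW}
For every $V$ we have $g_{j,k}(V)\ge 0$ whenever $0\le j\le\lfloor (r-1)/2\rfloor$ and $0\le k\le\lfloor (n-r-1)/2\rfloor$.
\end{conjecture}

The case $k=0$ is the Generalized Lower Bound Theorem \cite{Stanley}, so the conjecture holds for $n\le r+2$. The case $r=3$ is the main theorem of \cite{SW1}. As noted there, Conjecture~\ref{conj:SW} would imply all of Conjecture~\ref{conj:ELW}.

\subsection{Cyclic arrangements and the counterexample}

Our first main result is that Conjecture~\ref{conj:SW} fails as soon as $n=r+3$. For a vertex $v$ of a polytope $P$, let $P_v$ be the convex hull of the other vertices.

\begin{theorem}[cf.\ Theorem~\ref{thm:strips}, Corollaries~\ref{cor:24} and \ref{cor:sharp}, Proposition~\ref{prop:copies}]\label{thm:main1}
Conjecture~\ref{conj:SW} is false. More precisely:
\begin{enumerate}[(i)]
\item For every even $n\ge 24$ there is a simplicial $(n-4)$-polytope with $n$ vertices whose vertex configuration has $g_{n/2-2,\,1}=-1$.
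\item For $n=24N$ there is a configuration of $n$ vectors in $\R^{n-3}$ with $g_{n/2-2-h,\,1}\le -hN$ for all integers $1\le h\le N/126$.
\item Every $2k$-polytope $P$ with $2k+4$ vertices in general position satisfies $\sum_v g_k(P_v)\ge 2g_k(P)$, and no larger constant works for all such polytopes. Conjecture~\ref{conj:SW} predicts the constant $3$.
\end{enumerate}
\end{theorem}

We describe cyclic arrangements by the dictionary on which Lauda--Licata--Manion \cite{LLM}, building on Karp--Williams \cite{KW}, base their comparison of hypertoric and Heegaard Floer algebras. Three parts of it have counterparts here.
\begin{itemize}
\item Points of a cyclic arrangement are polynomials, so its faces are controlled by sign variation. The local piece of our counterexample, which we call a star, can be described in these terms.
\item Gale duality preserves cyclicity after alternating the signs of the vectors. This turns Theorem~\ref{thm:main1} into a comparison between a line arrangement and the cyclic one.
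\item Passing from a polynomial to its roots identifies the ambient space with a symmetric product of the line, and the vertices with subsets of the marked points. The construction in Section~\ref{sec:halving} can be read as sending the vertices of an \emph{arbitrary} arrangement to pairs of vertices of a cyclic one.
\end{itemize}

The mechanism of the counterexample is as follows. A star of $2w+1$ lines placed at the middle level lowers the relevant entry by $w-1$. Bringing a star to the middle level raises the entry by $w$, so one star is not enough. However, arbitrarily many stars can share this cost.

\subsection{Halving hyperplanes and crossing numbers}

The negative entry in Theorem~\ref{thm:main1}(i) corresponds, in the Gale dual, to the largest $k$ allowed in Conjecture~\ref{conj:ELW}. Our second main result proves the vertex case of Conjecture~\ref{conj:ELW} for this largest $k$ in the next two ranks.

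\begin{theorem}[cf.\ Theorem~\ref{thm:halving}, Corollary~\ref{cor:balanced}]\label{thm:main2}
Let $r\in\{4,5\}$ and $k=\lfloor (n-r-1)/2\rfloor$. Among all configurations of $n$ vectors in general position in $\R^r$, the cyclic one has the most vertices of level at most $k$.
\end{theorem}

In particular, for even $n\ge 6$, any $n$ points in general position in $\R^4$ span at least $n(n-2)^2/16$ halving hyperplanes, and points on the moment curve attain this number. The analogous bound in $\R^3$ is equivalent to a case of the Generalized Lower Bound Theorem \cite{Welzl,SharirWelzl}.

Hubard--Ndiaye--Sol\'e-Pi \cite{HNS} showed that Conjecture~\ref{conj:ELW} would determine the geodesic crossing number of the complete $(p-1)$-complex on $n$ vertices in $S^{2p-2}$. Theorem~\ref{thm:main2} gives their formula unconditionally for $n=2p+3$ and $n=2p+4$; see Corollary~\ref{cor:crossing}.

The proof of Theorem~\ref{thm:main2} borrows three ideas. Evaluating separately symmetric polynomials on the two sides of a crossing comes from OpenAI's proof of Hill's conjecture \cite{OpenAI}; see also \cite{Balko}. Anisotropy over a field of rational functions in characteristic two is due to Papadakis--Petrotou \cite{PP}; see also \cite{KX}. The complex of Section~\ref{sec:sheaves} is a sheaf version of the cellular complexes of Novik--Postnikov--Sturmfels \cite{NPS}.

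We do not settle Conjecture~\ref{conj:ELW} in general, and Theorem~\ref{thm:main1} does not contradict it.

\subsection{Outline of paper}
Section~\ref{sec:prelim} recalls hemisphere arrangements, Vandermonde arrangements and the $g$-matrix. In Section~\ref{sec:negative} we express two entries of the $g$-matrix by vertex counts, construct the counterexamples, and prove Theorem~\ref{thm:main1}. Section~\ref{sec:halving} proves Theorem~\ref{thm:main2} and is independent of Section~\ref{sec:negative}.

\section{Arrangements and the $g$-matrix}\label{sec:prelim}

\subsection{Hemisphere arrangements}

\subsubsection{Definitions}

\begin{definition}
A \emph{configuration} of rank $r$ is a tuple $V=(v_1,\dots,v_n)$ of $n>r$ vectors in $\R^r$, any $r$ of which are linearly independent. The \emph{height} of a point $u\in S^{r-1}$ is
\[
\lambda(u)=\frac12\sum_{i=1}^n\sgn\langle v_i,u\rangle .
\]
\end{definition}

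The great spheres $v_i^\perp$ cut $S^{r-1}$ into a regular cell complex. For a face $\sigma$, let $\sigma_+,\sigma_-,\sigma_0\subset[n]$ be the sets of indices $i$ for which $\langle v_i,\cdot\rangle$ is positive, negative and zero on the relative interior of $\sigma$. Then $\sigma$ has dimension $r-1-|\sigma_0|$, level $|\sigma_-|$ and height $(|\sigma_+|-|\sigma_-|)/2$. Every $(r-1)$-subset of $[n]$ is the zero set of exactly one antipodal pair of vertices. A vertex is \emph{halving} if its height is zero.

A polytope of dimension $r-1$ with vertices $p_i$ in general position gives the configuration $v_i=(1,p_i)$.

\subsubsection{Gale duality, deletion and restriction}

View $V$ as an $r\times n$ matrix. Its \emph{Gale dual} $V^*$ is a configuration of rank $n-r$ whose row space is the orthogonal complement of the row space of $V$. We use the following standard facts \cite[Chapter 6]{Ziegler}.
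\begin{itemize}
\item The sign vectors of the faces of $V$ are those of the nonzero linear dependencies of $V^*$. Each element of $\{+,-\}^n$ is a region for exactly one of $V$ and $V^*$.
\item If every open linear half-space contains at least two vectors of $V$, then $V^*$ is the vertex configuration of a simplicial polytope, up to a linear map and positive scalars.
\item The \emph{restriction} $V/i$ is the configuration of rank $r-1$ induced by the other vectors on $v_i^\perp$. It is Gale dual to the \emph{deletion} $V^*\setminus i$.
\end{itemize}

\subsection{Vandermonde arrangements}\label{sec:vandermonde}

For real numbers $z_1<\dots<z_n$, the \emph{cyclic configuration} $C(n,r)$ consists of the vectors $(1,z_i,\dots,z_i^{r-1})$. As in \cite[Sections 3.4 and 3.5]{LLM}, a point of $\R^r$ is a polynomial of degree less than $r$, and its sign vector lists the signs of its values at the $z_i$. The vertices are the polynomials $\pm f_Z$ with $|Z|=r-1$, where
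\[
f_Z(x)=\prod_{i\in Z}(x-z_i).
\]
Let $\alt$ reverse the sign of every second vector. Then $C(n,r)^*=\alt C(n,n-r)$ up to positive scalars; compare \cite[Section 3.7]{LLM}. Indeed, $\sum_i \varphi(z_i)/f_{[n]}'(z_i)=0$ whenever $\deg\varphi\le n-2$, and the numbers $f_{[n]}'(z_i)$ alternate in sign.

\subsection{The $g$-matrix}

The material of this subsection is from \cite{SW1,SW2}. Along a generic path between two configurations, the arrangement changes at finitely many \emph{mutations}. At a mutation, one $r$-subset $R\subset[n]$ becomes dependent and its spheres meet in two antipodal points. Near each of these points a small simplex disappears, and a simplex with the opposite signs on $R$ appears. Such a simplex has \emph{type} $(j,k)$ if it has $j$ negative signs in $R$ and $k$ negative signs outside $R$.

\begin{definition}
Let $g_{j,k}(V\to W)$ be the number of simplices of type $(j,k)$ that appear, minus the number that disappear, along a generic path from $V$ to $W$. Set
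\[
g_{j,k}(V)=g_{j,k}(\alt C(n,r)\to V),\qquad g^*_{j,k}(V)=g_{j,k}(V\to C(n,r)).
\]
\end{definition}

The number $g_{j,k}(V\to W)$ depends only on how many faces of each dimension and level $V$ and $W$ have. In particular, it depends neither on the path nor on the labelling of the vectors. If $V$ is the vertex configuration of a simplicial polytope $P$ and $j\le (r-1)/2$, then $g_{j,0}(V)=g_j(P)$.

\begin{lemma}\label{lem:gale}
We have $g_{k,j}(V^*)=g^*_{j,k}(V)$.
\end{lemma}

\begin{proof}
Take orthogonal complements along a generic path from $V$ to $C(n,r)$. This gives a generic path from $V^*$ to $\alt C(n,n-r)$, and a mutation at $R$ becomes a mutation at $[n]\setminus R$. A sign vector starts to be a region on one side exactly when it stops being a region on the other. If its type is $(j,k)$ with respect to $R$, then its type is $(k,j)$ with respect to $[n]\setminus R$. Reversing the dual path gives the claim.
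\end{proof}

\section{Negative entries of the $g$-matrix}\label{sec:negative}

In this section $V$ has rank three and $n$ is even, so the heights of vertices are integers. By Lemma~\ref{lem:gale}, Conjecture~\ref{conj:SW} for $V^*$ asserts in particular that $g^*_{1,k}(V)\ge0$ for $0\le k\le n/2-2$.

\subsection{Counting vertices in a band}

Fix a point $a\in S^2$ that lies on none of the circles and has $\lambda(a)=0$. Color each index $i$ by the sign of $\langle v_i,a\rangle$. Call a vertex \emph{monochromatic} if its two circles have the same color.

\begin{definition}
Let $E_h(V)$ be the number of antipodal pairs of vertices with $|\lambda|\le h$, and let $S_h(V)$ be the number of these pairs that are monochromatic.
\end{definition}

\begin{proposition}\label{prop:count}
Let $0\le h\le n/2-2$ and $k=n/2-2-h$. Then
\[
3g^*_{0,k}(V)+g^*_{1,k}(V)=E_h(V)-(2h+1)\frac n2,\qquad
g^*_{0,k}(V)+g^*_{1,k}(V)=S_h(V)-h(h+1).
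\]
\end{proposition}

For $h=0$, the difference of the two identities counts bichromatic halving vertices. These are the balanced lines studied in \cite{PachPinchasi,SharirWelzl}.

\begin{proof}
First let $V$ be cyclic. The point $a$ is a polynomial of degree at most two, so the color classes are cyclic intervals of length $n/2$. A pair of indices at cyclic distance $n/2-i$ gives vertices of height $\pm i$. For $i=0$ there are $n/2$ such pairs, and none is monochromatic. For $1\le i\le h$ there are $n$ such pairs, and $i$ of them lie in each color class. Thus both right-hand sides vanish, as required.

For general $V$, the tuples of vectors with the same signs at $a$ as $V$ form an open convex set. This set contains a cyclic configuration, up to relabelling and a linear map. Join $V$ to it by a generic path inside the set. It suffices to show that a mutation contributing $\gamma_0$ to $g_{0,k}$ and $\gamma_1$ to $g_{1,k}$ lowers $E_h$ by $3\gamma_0+\gamma_1$ and lowers $S_h$ by $\gamma_0+\gamma_1$.

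Consider a mutation at $R=\{i_1,i_2,i_3\}$. Since $n-3$ is odd, exactly one of the two triple points has $\kappa\le n/2-2$ negative signs outside $R$. We work near that point. The vertex of the small triangle with zero set $R\setminus i$ has level $\kappa+1$ if $i$ is negative on the triangle, and level $\kappa$ otherwise. Its height is nonnegative, so it is counted by $E_h$ exactly when its level exceeds $k$. If $\kappa\neq k$, nothing changes and $\gamma_0=\gamma_1=0$.

Let $\kappa=k$. The counted vertices are then the $R\setminus i$ with $i$ negative on the triangle. Reversing the mutation if necessary, we may assume that the new triangle has type $(0,k)$ or $(1,k)$. Let $Y$ be its sign vector on $R$. At the moment of the mutation, the three vectors satisfy a linear dependency with signs $Y$. Hence the sign vector of $a$ on $R$ is neither $Y$ nor $-Y$.

If $Y=(+,+,+)$, all three vertices cease to be counted. The coloring of $R$ is not constant, so exactly one of them is monochromatic. Thus $E_h$ drops by three and $S_h$ by one.

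If $Y=(-,+,+)$, the pairs $i_1i_2$ and $i_1i_3$ are replaced by $i_2i_3$, so $E_h$ drops by one. If $i_2$ and $i_3$ have the same color, then $i_1$ has that color too, and the number of monochromatic pairs goes from two to one. Otherwise it goes from one to zero. In both cases $S_h$ drops by one.
\end{proof}

\subsection{Stars}

Let $w\ge1$ and $z_1<\dots<z_{2w+1}$. Let $\nu_j\in\R^2$ be the unit vector in the direction $\epsilon(-1)^j(1,-z_j)$, for a fixed sign $\epsilon$. Up to a linear map and positive scalars, these vectors form $\alt C(2w+1,2)$.

\begin{definition}
For $\eta>0$, the \emph{star} of radius $\eta$ is the arrangement of half-planes $\langle\nu_j,q\rangle>\eta$ in $\R^2$. An \emph{outer vertex} of the star is a vertex that lies in exactly $w-1$ of the open half-planes.
\end{definition}

\begin{lemma}\label{lem:star}\hfill
\begin{enumerate}[(i)]
\item If $q\ne0$ and $\langle\nu_j,q\rangle=0$ for some $j$, then exactly $w$ of the numbers $\langle\nu_i,q\rangle$ are positive.
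\item Every vertex of the star lies in at most $w-1$ of the open half-planes, and there are $2w+1$ outer vertices.
\item Color $j$ by the sign of $\langle\nu_j,a\rangle$, where $a\in\R^2$ is orthogonal to no $\nu_j$. Then exactly one outer vertex is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=(x,y)$. In (i), the linear polynomial $x-zy$ changes sign exactly at $z=z_j$. So the $2w$ signs of $(-1)^i(x-z_iy)$ with $i\neq j$ alternate, and $w$ of them are positive.

By (i), each open half-circle with endpoint $\nu_j$ contains exactly $w$ of the vectors. The vertex on the lines $i$ and $j$ is a positive multiple of $\nu_i+\nu_j$. It lies in the $l$-th open half-plane exactly when $\nu_l$ is interior to the short arc from $\nu_i$ to $\nu_j$. There are at most $w-1$ such $l$, with equality exactly when $\nu_i$ and $\nu_j$ are $w$ steps apart in the cyclic order. There are $2w+1$ such pairs, which proves (ii).

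In (iii), the color classes lie in opposite open half-circles. By (i) they are blocks of $w$ and $w+1$ consecutive vectors. The short arc of a monochromatic pair stays inside its half-circle. So the only monochromatic pair that is $w$ steps apart consists of the two ends of the larger block.
\end{proof}

\subsection{Arrangements of strips}

We identify $\R^2$ with an open hemisphere of $S^2$, so that a half-plane determines a vector in $\R^3$ up to a positive scalar. A \emph{strip} is the region between two parallel lines, its \emph{sides}. A strip is \emph{positive} if both sides are co-oriented towards it, and \emph{negative} if both are co-oriented away from it. A positive strip contributes $1$ to the height of its interior points, $1/2$ to the height of points on its sides, and $0$ elsewhere. A negative strip contributes the opposite amounts.

\subsubsection{The construction}

Fix integers $w,t\ge1$ and $e\ge0$. For $0\le i\le t$, put $w_i=w$ if $i$ is even and $w_i=w+1$ if $i$ is odd. We construct a configuration $V(w,t,e)$ in four steps.

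\emph{Step 1.} All positive strips have the form $\{(x,y): x-zy\in I\}$ for an interval $I$, with pairwise distinct parameters $z$. They come in groups $0,\dots,t$, and group $i$ has $w_i$ strips. For even $i$, the parameters are within $1/3$ of $2,4,\dots,2w$ respectively. For odd $i$, they are within $1/3$ of $1,3,\dots,2w+1$. The intervals are
\begin{itemize}
\item $(-1,1),(-2,1),\dots,(-w,1)$ in group $0$;
\item $(i,i+1)$ for every strip of group $i$, when $0<i<t$;
\item $(t,t+1),(t,t+2),\dots,(t,t+w_t)$ in group $t$.
\end{itemize}
We add $e$ further positive strips whose intervals have pairwise disjoint closures in $(0,1)$.

Call $(1,0),\dots,(t,0)$ the \emph{centers}. Exactly $2w+1$ sides pass through the center $(i,0)$: the right sides of group $i-1$ and the left sides of group $i$. The parameters of these two groups interlace, so the normals of the sides are as in Lemma~\ref{lem:star}. No other closed strip contains this center. Every side that misses the centers crosses the $x$-axis at a point lying on no other side.

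\emph{Step 2.} Add the $w$ negative strips $|y|<j\delta$ for $1\le j\le w$. Take $\delta>0$ so small that, within $|y|\le w\delta$, the sides of positive strips meet only at the centers.

\emph{Step 3.} Translate each side through a center into its own strip by a distance $\eta\ll\delta$. Each center is replaced by a star whose vertices lie inside all $w$ negative strips.

\emph{Step 4.} Rotate the negative strips about the origin by very small distinct angles. Then translate all sides by still smaller generic amounts.

The strips now have distinct directions and no three sides are concurrent. We obtain a configuration $V(w,t,e)$ of rank three with
\[
\frac n2=(t+2)w+\lceil t/2\rceil+e .
\]

\subsubsection{The halving vertices}

\begin{theorem}\label{thm:strips}
For $V=V(w,t,e)$ and $k=n/2-2$ we have
\[
g^*_{0,k}(V)=w(t+1),\qquad g^*_{1,k}(V)=1-(w-1)(t-1).
\]
\end{theorem}

\begin{proof}
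Let $a$ be a point at infinity in a direction parallel to no strip. The two sides of each strip have opposite signs at $a$, so $\lambda(a)=0$. We list the halving vertices up to the antipodal map, according to their two lines.

\begin{enumerate}[(a)]
\item \emph{The two sides of one strip.} They meet at infinity, where each other strip has one positive and one negative side. This gives $n/2$ halving vertices, and none is monochromatic.

\item \emph{Sides of two positive strips, meeting away from the stars.} The vertex is outside all closed negative strips, so its height is at least $1$.

\item \emph{Sides of two negative strips.} Since the angles in Step 4 are small, they meet far away in a nearly horizontal direction. The vertex is outside all closed positive strips, so its height is at most $-1$.

\item \emph{Two lines of one star.} If the vertex lies in $c$ open half-planes of the star, its height is $1+c-w$. So the halving vertices are the outer vertices. By Lemma~\ref{lem:star}, each star has $2w+1$ of them, and one is monochromatic.

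\item \emph{A side $\ell$ of a positive strip and a side of the $j$-th negative strip.} Steps 3 and 4 do not affect the signs at this vertex, so we compute after Step 2. The negative strips contribute $-(w-j+1/2)$ to its height.

If $\ell$ passes through a center, the positive strips contribute $w+1/2$ by Lemma~\ref{lem:star}(i). They contribute the same amount if $\ell$ belongs to one of the $e$ further strips. In these cases the height is $j>0$.

Otherwise $\ell$ is a left side in group $0$ or a right side in group $t$. If it is the $b$-th such side counted from the outside, the positive strips contribute $b-1/2$. The height vanishes exactly when $b=w-j+1$. So for each $j$ and each of the two ends, exactly one $\ell$ gives halving vertices, and it does so with both sides of the $j$-th negative strip. These two sides have opposite colors. We get $4w$ halving vertices, of which $2w$ are monochromatic.
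\end{enumerate}

Altogether,
\begin{equation}\label{eq:ES}
E_0(V)=\frac n2+t(2w+1)+4w,\qquad S_0(V)=t+2w.
\end{equation}
Proposition~\ref{prop:count} with $h=0$ gives $2g^*_{0,k}=2wt+2w$ and $g^*_{1,k}=t+2w-w(t+1)$.
\end{proof}

\subsection{Consequences for polytopes}

At every region of $V(w,t,e)$, the height lies between $-w$ and $n/2-w$. If $w\ge 2$, every region therefore has at least two signs of each kind, and every vertex in Theorem~\ref{thm:strips} has height of absolute value at most $n/2-3$. Indeed, a vertex of height $\lambda$ is adjacent to regions of heights $\lambda\pm1$. It follows that every open linear half-space contains at least two of the vectors. So $V(w,t,e)^*$ is the vertex configuration of a simplicial polytope $P(w,t,e)$ of dimension $n-4$.

\begin{corollary}\label{cor:24}
The polytope $P(2,3,e)$ has $n=24+2e$ vertices, and its vertex configuration has $g_{n/2-2,\,1}=-1$. Hence Conjecture~\ref{conj:SW} is false.
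\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:strips} with Lemma~\ref{lem:gale}. For $r=n-3$, the entry $(n/2-2,1)$ is in the range of the conjecture.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $P$ be a $2k$-polytope with $n=2k+4$ vertices in general position, and let $U$ be its vertex configuration. Then
\[
\sum_v g_k(P_v)=3g_k(P)+g_{k,1}(U)\ge 2g_k(P).
\]
The infimum of $\sum_v g_k(P_v)/g_k(P)$ over all $k$ and all such $P$ with $g_k(P)>0$ is $2$.
\end{corollary}

\begin{proof}
Let $V=U^*$. By Lemma~\ref{lem:gale}, $g_k(P)=g^*_{0,k}(V)$ and $g_k(P_v)=g^*_{0,k}(V/v)$.

The configuration $V/v$ has rank two and $2k+3$ vectors. In this rank the cyclic configuration has one pair of halving vertices. A small segment of type $(j,k)$ has $j$ halving endpoints, and a segment of type $(j,\kappa)$ with $\kappa<k$ has none. So $V/v$ has $1+2g_k(P_v)$ pairs of halving vertices. Summing over $v$ gives $2E_0(V)=n+2\sum_v g_k(P_v)$.

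The equality now follows from the first identity of Proposition~\ref{prop:count}. The inequality follows from the second, because $S_0(V)\ge0$. For $P(w,t,0)$ the ratio is
\[
\frac{t(2w+1)+4w}{w(t+1)},
\]
which tends to $2$ as $w,t\to\infty$.
\end{proof}

For example, the $20$-polytope $P=P(2,3,0)$ has $g_{10}(P)=8$ and $\sum_v g_{10}(P_v)=23$.

\subsection{Nearly parallel copies}

The failure is not confined to one entry, and it persists in the limit of large $n$.

\begin{proposition}\label{prop:copies}
For $n=24N$ there is a configuration $W$ of rank three such that
\[
g^*_{1,\,n/2-2-h}(W)\le -(2h+1)N+126\,h(h+1)\qquad(0\le h<N).
\]
In particular, $g_{n/2-2-h,\,1}(W^*)\le -hN$ for $1\le h\le N/126$.
\end{proposition}

\begin{proof}
Let $V=V(2,3,0)$ and keep the point $a$. By \eqref{eq:ES}, $E_0(V)=35$ and $S_0(V)=7$. Put $E'=E_1(V)-E_0(V)$ and $S'=S_1(V)-S_0(V)$. Then $S'\le E'\le\binom{24}2-35=241$.

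Every circle of $V$ contains a vertex of kind (b) or (c) in the proof of Theorem~\ref{thm:strips}. Hence the $i$-th circle contains a point $o_i$, interior to an edge, with $|\lambda(o_i)|\ge3/2$. Choose $u_i\in o_i^\perp$ independent of $v_i$. Replace $v_i$ by the $N$ vectors $v_i+\varepsilon c\,u_i$ with $1\le c\le N$ and $\varepsilon$ small. A much smaller generic perturbation gives $W$. Each copy has the color of its original.

Two copies of the same circle meet near $\pm o_i$. There the height has absolute value at least $3N/2-N/2>h$, so these vertices are not counted.

A vertex of $V$ of height $\lambda$ becomes an $N\times N$ grid of vertices, with heights $N\lambda+c+c'-N-1$ for $1\le c,c'\le N$. The number of them with height in $[-h,h]$ is $(2h+1)N-h(h+1)$ if $\lambda=0$. It is $h(h+1)/2$ if $|\lambda|=1$, and zero otherwise.

For $k=n/2-2-h$, Proposition~\ref{prop:count} therefore gives
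\begin{align*}
2g^*_{1,k}(W)&=3S_h(W)-E_h(W)+12(2h+1)N-3h(h+1)\\
&=-2(2h+1)N+h(h+1)\Big(11+\frac{3S'-E'}2\Big)\\
&\le -2(2h+1)N+252\,h(h+1).
\end{align*}
If $126h\le N$, then $126h(h+1)\le(h+1)N$, and the last claim follows from Lemma~\ref{lem:gale}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main1}.

\section{Halving vertices and symmetric products}\label{sec:halving}

\subsection{Definitions}

Until Section~\ref{sec:delres}, $V$ is an arbitrary configuration of rank four with $n=2p+3$ vectors, where $p\ge1$. A vertex $\sigma$ is halving when $|\sigma_-|=|\sigma_+|=p$.

We now treat $z_1,\dots,z_n$ as indeterminates unrelated to $V$, and work over the field $\F=\F_2(z_1,\dots,z_n)$. Let $A\subset\F[x,y]$ be the space of polynomials of degree at most $p$ in each variable, so that $\dim A=(p+1)^2$. Let $\tau$ exchange $x$ and $y$.

The two sides of a halving vertex give two vertices $f_{\sigma_-}$ and $f_{\sigma_+}$ of the Vandermonde arrangement in $\mathrm{Sym}^p(\mathbb{P}^1_\F)$. We record this pair as one element of $A$.

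\begin{definition}
For a halving vertex $\sigma$, let $m_\sigma=f_{\sigma_-}(x)f_{\sigma_+}(y)$. Let $J\subset A$ be the span of all $m_\sigma$.
\end{definition}

Since $\tau m_\sigma=m_{-\sigma}$, the involution $\tau$ acts on $A/J$. We will show that it exchanges two complementary subspaces of $A/J$, and also that it acts trivially. Together these force $J=A$.

\subsection{A complex of line bundles}\label{sec:sheaves}

\begin{proposition}\label{prop:split}
There is a subspace $L\subset A/J$ with $A/J=L\oplus\tau L$.
\end{proposition}

\begin{proof}
Let $X=\mathbb{P}^1\times\mathbb{P}^1$ over $\F$, with affine coordinates $x,y$. To a face $\sigma$ of the arrangement in $S^3$, attach the divisor
\[
D_\sigma=\sum_{i\in\sigma_-}\{x=z_i\}+\sum_{i\in\sigma_+}\{y=z_i\}.
\]
If $\rho$ is a face of $\sigma$, then $D_\rho\le D_\sigma$. Put
\[
\cF_{-1}=\cO(p,p),\qquad \cF_i=\bigoplus_{\dim\sigma=i}\cO(p,p)(-D_\sigma)\quad(0\le i\le3).
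\]
The augmented cellular boundary map and the natural inclusions make $\cF$ a complex. No signs are needed in characteristic two. We place $\cF_i$ in cohomological degree $-i$. The swap of the factors of $X$, combined with $\sigma\mapsto-\sigma$, is an involution of this complex, and it induces $\tau$ on $H^0(\cF_{-1})=A$.

\emph{The homology sheaves.} A point of $X$ lies on at most one divisor $\{x=z_i\}$ and at most one divisor $\{y=z_j\}$. Suppose it lies on both, and put $u=x-z_i$ and $v=y-z_j$. Near this point $\cF$ is the localization of a $\mathbb{Z}^2$-graded complex of $\F[u,v]$-modules. The summand of $\sigma$ is the principal ideal whose generator has a factor $u$ if $i\in\sigma_-$ and a factor $v$ if $j\in\sigma_+$.

The part of degree $(\alpha,\beta)\in\mathbb{Z}_{\ge0}^2$ is the augmented chain complex of a subcomplex of $S^3$. This subcomplex is cut out by $\langle v_i,\cdot\rangle\ge0$ if $\alpha=0$, and by $\langle v_j,\cdot\rangle\le0$ if $\beta=0$. It is either $S^3$ or a ball, except that it is a $2$-sphere when $i=j$ and $\alpha=\beta=0$. At points on fewer divisors the same argument applies with fewer variables, and the exception does not occur.

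Hence the homology sheaves $\cH_i$ vanish for $i\le1$, and $\cH_2$ has finite support. Since $\dim X=2$, we get $H^s(X,\cH_i)=0$ whenever $s\ge i$. The hypercohomology therefore satisfies
\begin{equation}\label{eq:vanish}
\mathbb{H}^0(X,\cF)=\mathbb{H}^1(X,\cF)=0.
\end{equation}

\emph{The cohomology of the terms.} Consider the spectral sequence $E_1^{-i,s}=H^s(X,\cF_i)$ converging to $\mathbb{H}^{s-i}(X,\cF)$. The summand of an $i$-dimensional face $\sigma$ is $\cO(p-|\sigma_-|,\,p-|\sigma_+|)$, and its two degrees add up to $-i\ge-3$. The K\"unneth formula gives the three rows.
\begin{itemize}
\item The row $s=2$ vanishes, since a nonzero $H^2$ needs both degrees to be at most $-2$.
\item In the row $s=0$, only $\cF_{-1}$ and the halving vertices contribute. The section of a halving vertex $\sigma$ maps to $m_\sigma$. Hence $E_2^{1,0}=A/J$.
\item In the row $s=1$, only two kinds of faces contribute. The \emph{lower} ones have $|\sigma_-|\le p$ and $|\sigma_+|\ge p+2$. The \emph{upper} ones are their antipodes.
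\end{itemize}
A face of a lower face has at most $p$ negative signs, so it is not upper. Likewise, a face of an upper face is not lower. Thus the row $s=1$ is the direct sum of two subcomplexes, which the involution exchanges.

By \eqref{eq:vanish}, the differential $d_2\colon E_2^{-1,1}\to E_2^{1,0}=A/J$ has zero kernel and zero cokernel. It commutes with the involution. Take $L$ to be the image of the lower summand of $E_2^{-1,1}$.
\end{proof}

\subsection{A quadratic form}

For a triple $Z\subset[n]$, let $\Delta(Z)$ be the Vandermonde determinant of the $z_i$ with $i\in Z$. In characteristic two it does not depend on their order, and it equals the corresponding permanent. For $\varphi\in\F[z]$ and $I\subset[n]$, write $\varphi^I=\prod_{i\in I}\varphi(z_i)$.

\begin{lemma}\label{lem:telescope}
Let $\varphi,\psi\in\F[z]$ have degree at most two. For every $\ell$,
\[
\sum_{\text{vertices $\sigma$ of level $\ell$}}\Delta(\sigma_0)\,\varphi^{\sigma_-}\psi^{\sigma_+}=0.
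\]
\end{lemma}

\begin{proof}
The sum is a polynomial in the coefficients of $\varphi$ and $\psi$, homogeneous of degree $\ell$ in those of $\varphi$. Since $\F$ is infinite, it suffices to show that the sum over all vertices vanishes when $\varphi+\psi\ne0$.

Complete $\varphi+\psi$ to a basis $(\varphi+\psi,\alpha,\beta)$ that has determinant one with respect to $(1,z,z^2)$. Put $[\{j,l\}]=\alpha(z_j)\beta(z_l)+\alpha(z_l)\beta(z_j)$. Then
\[
\Delta(Z)=\sum_{i\in Z}\big(\varphi(z_i)+\psi(z_i)\big)\,[Z\setminus i].
\]
Give every face $\rho$ the weight $\varphi^{\rho_-}\psi^{\rho_+}$. If $\sigma_0=\{i,j,l\}$, then $\varphi(z_i)+\psi(z_i)$ times the weight of $\sigma$ is the sum of the weights of the two edges at $\sigma$ on the circle $v_j^\perp\cap v_l^\perp$. So the coefficient of $[\{j,l\}]$ in the total sum counts each edge of this circle twice, and it vanishes.
\end{proof}

\begin{definition}
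For a linear functional $F$ on $A$, let
\[
Q(F)=\sum_{\{\sigma,-\sigma\}}\Delta(\sigma_0)\,F(m_\sigma)F(m_{-\sigma}),
\]
where the sum is over the antipodal pairs of halving vertices.
\end{definition}

Let $\mu_{u,v}$ be the sum of all monomials in $z_1,\dots,z_n$ that have $u$ exponents equal to two, $v$ exponents equal to one, and all other exponents zero.

\begin{proposition}\label{prop:Q}
We have
\begin{equation}\label{eq:Q}
Q(F)=\sum_{\substack{a,b,c\ge0\\a+b+c=p}}F\big((xy)^a(x+y)^b\big)^2\,\mu_{2c+1,\,2b+1}.
\end{equation}
If $Q(F)=0$, then $F\circ\tau=F$.
\end{proposition}

\begin{proof}
The evaluations at points of $\F^2$ span $A^*$. The polarization of $Q$ is the bilinear form
\[
Q(F+G)+Q(F)+Q(G)=\sum_{\sigma\text{ halving}}\Delta(\sigma_0)\,F(m_\sigma)G(m_{-\sigma}).
\]
Let $F$ and $G$ be the evaluations at $(x,y)$ and $(x',y')$. Then this sum vanishes by Lemma~\ref{lem:telescope}, applied with $\varphi=(x+z)(y'+z)$, $\psi=(y+z)(x'+z)$ and $\ell=p$. So $Q$ is additive. Both sides of \eqref{eq:Q} are now additive and homogeneous of degree two, and it suffices to compare them on evaluations.

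Let $F$ be the evaluation at $(x,y)$, and put $\varphi=(x+z)(y+z)$. Then $Q(F)$ is the sum of $\Delta(Z)\varphi^{[n]\setminus Z}$ over the zero sets $Z$ of halving vertices. Every other triple is the zero set of exactly one vertex of level less than $p$. By Lemma~\ref{lem:telescope} with $\psi=\varphi$, the terms of these other triples add up to zero. Hence
\[
Q(F)=\sum_{|Z|=3}\Delta(Z)\,\varphi^{[n]\setminus Z}.
\]
Write $\varphi=c_0+c_1z+c_2z^2$. Because $\Delta(Z)$ is a permanent, the last sum equals
\[
\frac{\partial^3}{\partial c_0\,\partial c_1\,\partial c_2}\prod_{i=1}^n\big(c_0+c_1z_i+c_2z_i^2\big)
=\sum_{a+b+c=p}c_0^{2a}c_1^{2b}c_2^{2c}\,\mu_{2c+1,\,2b+1}.
\]
Here only the monomials that are odd in each of $c_0,c_1,c_2$ survive the differentiation. Substituting $(c_0,c_1,c_2)=(xy,\,x+y,\,1)$ proves \eqref{eq:Q}.

Suppose that $Q(F)=0$. After scaling $F$, we may assume that its values in \eqref{eq:Q} are polynomials in the $z_i$. In the lexicographically leading monomial of $\mu_{u,v}$, the variables with odd exponent are $z_{u+1},\dots,z_{u+v}$. For $v\ge1$ this set determines $(u,v)$, and multiplying by a nonzero square does not change it. So the leading monomials of the nonzero terms of \eqref{eq:Q} are distinct, and every term must vanish.

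The polynomials $(xy)^a(x+y)^b$ with $a+b\le p$ span the symmetric polynomials in $A$. Thus $F(m+\tau m)=0$ for all $m\in A$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:halving}
Choose one vertex from each antipodal pair of halving vertices of $V$. Then the corresponding polynomials $m_\sigma$ span $A$. In particular, $V$ has at least $(p+1)^2$ pairs of halving vertices.
\end{theorem}

\begin{proof}
If $F\in A^*$ vanishes on $J$, then $Q(F)=0$, so $F\circ\tau=F$ by Proposition~\ref{prop:Q}. Hence $\tau$ acts trivially on $A/J$. In Proposition~\ref{prop:split} we then have $L=\tau L$, which forces $L=0$. So $J=A$.

Now let $F$ vanish on the chosen $m_\sigma$. Again $Q(F)=0$, so $F(m_{-\sigma})=F(m_\sigma)=0$ for every chosen $\sigma$. Thus $F$ vanishes on $J=A$.
\end{proof}

\subsection{Deletions and restrictions}\label{sec:delres}

For a configuration of any rank, let $b(V)$ be the number of antipodal pairs of vertices with $|\lambda|\le1/2$. Let $k=\lfloor(n-r-1)/2\rfloor$. These pairs contain no vertex of level at most $k$, and every other pair contains exactly one. So the number of vertices of level at most $k$ is $\binom n{r-1}-b(V)$, and Theorem~\ref{thm:main2} is equivalent to the following statement.

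\begin{corollary}\label{cor:balanced}
For $p\ge1$, a configuration $V$ of $n$ vectors of rank $r$ satisfies
\[
b(V)\ \ge\
\begin{cases}
(p+1)^2 & r=4,\ n=2p+3,\\
2(p+1)(p+2) & r=4,\ n=2p+4,\\
\frac12(p+1)^2(p+2) & r=5,\ n=2p+4,\\
\frac12(p+1)(p+2)(2p+5) & r=5,\ n=2p+5.
\end{cases}
\]
In each case equality holds for $C(n,r)$.
\end{corollary}

\begin{proof}
The first case is Theorem~\ref{thm:halving}. In the second, a vertex counted by $b(V)$ has $p$ signs of one kind and $p+1$ of the other. It becomes a halving vertex of $V\setminus i$ for exactly $p+1$ indices $i$, and every halving vertex of a deletion arises in this way. So $(p+1)b(V)=\sum_i b(V\setminus i)\ge(2p+4)(p+1)^2$.

In rank five, each vertex lies on four spheres and keeps its height under restriction to any of them. So $4b(V)=\sum_i b(V/i)$, and the last two cases follow from the first two.

For $C(n,r)$, the roots of a vertex $f_Z$ divide the other indices into $r$ intervals, possibly empty, on which $f_Z$ has alternating signs. Let $u$ be the total size of the first, third, \dots\ intervals, and let $u'$ be the total size of the rest. The number of sets $Z$ with given $(u,u')$ is $(u+1)(u'+1)$ for $r=4$, and $\binom{u+2}2(u'+1)$ for $r=5$. Summing over $u+u'=n-r+1$ and $|u-u'|\le1$ gives the four values in the statement.
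\end{proof}

For $n=2p+4$ points in $\R^4$, the third case is the bound $n(n-2)^2/16$ stated in the introduction.

\begin{corollary}\label{cor:crossing}
Let $p\ge2$ and $n\in\{2p+3,2p+4\}$. Any $n$ points in general position on $S^{2p-2}$ span at least
\[
\binom{\lfloor n/2\rfloor}{p}\binom{\lfloor (n-1)/2\rfloor}{p}
\]
crossing pairs of vertex-disjoint geodesic $(p-1)$-simplices, and this number is attained.
\end{corollary}

\begin{proof}
The points form a configuration $U$ of rank $2p-1$. Two vertex-disjoint simplices cross exactly when the linear dependency of their $2p$ vertices is positive on one simplex and negative on the other. Such dependencies are the halving vertices of $U^*$, which has rank four or five. Apply the first and third cases of Corollary~\ref{cor:balanced}.
\end{proof}

\begin{remark}
Rank four is used at the end of the proof of Proposition~\ref{prop:Q}. There $F$ is a bilinear form in the pair $(f_{\sigma_-},f_{\sigma_+})$. The equation $Q(F)=0$ says that this form vanishes on the diagonal, and in characteristic two such a form is symmetric. In rank $2m$ one would need forms of bidegree $(m-1,m-1)$, and for $m\ge3$ vanishing on the diagonal does not imply symmetry. We do not know how to pass this point, nor how to treat the smaller values of $k$ in Conjecture~\ref{conj:ELW}.
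\end{remark}

\end{document}
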